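\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Proj}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title[Landau--Ginzburg Models in Quantum $K$-Theory]
{Dilogarithms and Landau--Ginzburg Models in Quantum $K$-Theory via Roots of Unity}
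\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $q$-difference equation of quantum $K$-theory at roots of unity. For every smooth projective variety, we show that its superpotential obeys the congruences of an integral sum of dilogarithms, and that the associated symbol in $K_2$ is divisible by almost all primes. We deduce that the reduced quantum $K$-ring of every flag variety $G/P$, in any Lie type, is generically the Jacobian ring of a finite dilogarithmic potential. For $G/B$ this extends to the big ring and, to all orders at $q=1$, to the difference equation. The same method forces Fano manifolds of large index with minimal low-degree cohomology to have hypergeometric $J$-functions of weighted complete intersection type.
\end{abstract}

\maketitle

\section{Introduction}

Quantum $K$-theory \cite{Givental,Lee} deforms the $K$-ring of a smooth projective variety $X$ by means of Euler characteristics on moduli spaces of stable maps. Its dependence on the Novikov variables $Q_1,\dots,Q_r$ is governed by a $q$-difference equation \cite{GT}. Iritani, Milanov and Tonita \cite{IMT} expressed this equation through commuting shift operators
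\[
\cA_i=A_i(q,Q)\,q^{Q_i\partial_{Q_i}},\qquad 1\le i\le r.
\]
They used these operators to reconstruct big quantum $K$-rings and to prove convergence for $\C\Proj^N$ and $\Fl_3$. One of their stated motivations was to find out whether such rings have Landau--Ginzburg mirrors.

Mirrors have since been found in cases where a $q$-hypergeometric formula is available, notably for toric varieties \cite{GVI} and Grassmannians \cite{GY}. The potentials that occur have the form
\begin{equation}\label{eq:W}
\cW=\sum_j n_j\Li_2(z_j)+\frac12\sum_{k,l}B_{kl}\ell_k\ell_l+\sum_k(\log\eta_k)\ell_k .
\end{equation}
Here $(\ell_k)=(\log Q_1,\dots,\log Q_r,\log y_1,\dots,\log y_s)$, the sums are finite, $n_j$ and $B_{kl}=B_{lk}$ are integers, the $\eta_k$ are roots of unity, and each $z_j$ is a root of unity times a Laurent monomial in $(Q,y)$. We call such a potential \emph{dilogarithmic}. Its exponentiated derivatives are rational functions. Let $Y$ be an affine open subset of the $y$-torus over $\Qb(Q)$ on which all $1-z_j$ are invertible. We call $(Y,\cW)$ a \emph{dilogarithmic model} and put
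\[
\Jac(Y,\cW)=\cO(Y)\big/\big(\exp(y_k\partial_{y_k}\cW)-1:1\le k\le s\big).
\]

In this paper we obtain dilogarithms from the integrality of quantum $K$-theory, with no formula for the invariants. Let $a=(a_1,\dots,a_r)$ be a joint eigenvalue of the commuting matrices $A_i(1,Q)$, and let $F$ be the field it generates. We attach to $a$ a \emph{superpotential} $u$ and a \emph{symbol} $\xi$:
\[
du=\sum_i\log a_i\;d\log Q_i,\qquad \xi=\sum_i\{Q_i,a_i\}\in K_2(F).
\]
In a mirror description, $u$ would be a critical value of $\cW$. Our first result says that $u$ has the expected arithmetic for every target.

\begin{theorem}[Theorems \ref{thm:dilog}, \ref{thm:K2}]\label{thm:A}
Let $X$ be a smooth projective variety.

(1) Let $u=\sum c_nx^n$ be a power series expansion along a curve $Q_i=x^{b_i}$. For almost all primes $p$, the numbers $c_n-\varphi(c_{n/p})/p^2$ are $p$-integral for all $n$, where $\varphi$ is the Frobenius. In particular, if the $c_n$ are rational, then $u=\sum\nu_n\Li_2(x^n)$ with $\nu_n\in\Z[1/\Delta]$ for a fixed $\Delta$.

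(2) We have $\xi\in pK_2(F)$ for every prime $p$ not dividing the multiplicity of $a$.
\end{theorem}

We say that $X$ has \emph{finite shift operators} if the $A_i$ are polynomial in $(q,Q)$. In this case $F$ is a finite extension of $\Q(Q)$, and we can pass from congruences to a mirror. Write $q=e^\hbar$.

\begin{theorem}[Lemma \ref{lem:torsion}, Proposition \ref{prop:model}, Theorem \ref{thm:WKB}]\label{thm:B}
Suppose that $X$ has finite shift operators.

(1) If $F$ is unirational, then $F\Qb\cong\Jac(Y,\cW)$ for a dilogarithmic model, with $a_i$ corresponding to $\exp(Q_i\partial_{Q_i}\cW)$.

(2) If $a$ has multiplicity one, then the equations $\cA_if=f$ have a formal solution $f=e^{-u/\hbar}\sum_{k\ge0}v_k\hbar^k$ in which $v_0\neq0$ and every $v_k$ is algebraic in $Q$.
\end{theorem}

For a general $q$-difference equation the $v_k$ would involve abelian integrals, so (2) is a vanishing theorem for all higher quantum periods.

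Our main application is to flag varieties. Their quantum cohomology has a mirror in all Lie types by Rietsch \cite{Rietsch}. We do not know of an earlier $K$-theoretic statement in this generality.

\begin{theorem}[\S\ref{subsec:flag}]\label{thm:C}
Let $G$ be a simply connected simple complex group.

(1) For every parabolic subgroup $P$, the reduced ring of $QK(G/P)\otimes\Qb(Q)$ is the Jacobian ring of a finite disjoint union of dilogarithmic models. The operator $A_i(1,Q)$ corresponds to $\exp(Q_i\partial_{Q_i}\cW)$.

(2) For $G/B$ the ring is reduced and one model suffices. The big quantum $K$-ring is the Jacobian ring of a formal unfolding of this model.

(3) For $G/B$ the difference equation has a basis of formal solutions $v\cdot I$. Here $I$ runs over the stationary phase expansions of the $q$-oscillatory integral of $\cW$, and $v$ is a vector-valued series in $\hbar$ with coefficients algebraic in $Q$.
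\end{theorem}

The same method gives a mirror formula for a class of manifolds described only by their index and Betti numbers.

\begin{theorem}[\S\ref{sec:index}]\label{thm:D}
Let $X$ be a Fano manifold of dimension $n$ with $\operatorname{Pic}X=\Z H$ and $c_1(X)=(n+1-k)H$. Suppose that $2k\le n$ and $b_{2j}(X)=1$ for $j\le k$. Then the coefficients of its small cohomological $J$-function at $z=1$ are
\[
J_d=c^d\,\frac{\prod_{i=1}^{e}\prod_{l=1}^{m_id}(m_iH+l)}{\prod_{i=0}^{n+e}\prod_{l=1}^{w_id}(w_iH+l)}
\]
for some positive integers $m_i$, $w_i$ and a positive rational number $c$.
\end{theorem}

Up to rescaling $Q$, this is Givental's series for a complete intersection of degrees $m_i$ in $\Proj(w_0,\dots,w_{n+e})$.

These results fall short of a complete mirror theorem in several respects. The models in Theorem \ref{thm:C} come from an existence argument and are neither explicit nor canonical. The comparison with integrals is asymptotic, and nilpotents in $QK(G/P)$ are not described. For general $X$ we obtain only Theorem \ref{thm:A}. In Theorem \ref{thm:D} we do not determine $c$, nor show that $X$ is a weighted complete intersection.

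Several ideas are borrowed. Our starting point, Proposition \ref{prop:spectrum}, is a direct consequence of the theorem of Givental and Tonita. Its analogue for quasimaps to quiver varieties is due to Koroteev and Smirnov \cite{KS}; see also \cite{BL}. The link between quantization and $K_2$ was proposed by Kontsevich \cite{Kontsevich} and by Gukov and Su{\l}kowski \cite{GS}. The splitting argument in Theorem \ref{thm:K2} is modelled on the theory of $p$-supports \cite{Kontsevich,Bitoun}. The congruences in Theorem \ref{thm:A} are those of the $2$-functions of \cite{SVW}, and their proof uses Dwork's logarithm, as is done for Nahm sums in \cite{GSWZ}. The first step of Proposition \ref{prop:model} reverses a construction of Neumann and Zagier \cite{NZ}. That congruences force hypergeometric parameters to be cyclotomic is familiar from mirror maps \cite{DRR}.

\section{The Difference Module at Roots of Unity}

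\subsection{Notation}
We follow the conventions of \cite{IMT} and work at $t=0$ unless stated otherwise.

\begin{center}
\begin{tabular}{ll}
$K$ & the topological $K$-group $K^0(X)$ modulo torsion;\\
$\Psi^m$ & the Adams operation, an automorphism of $K\otimes\Q$;\\
$P_1,\dots,P_r$ & line bundles giving a nef basis of $H^2(X;\Z)/{\rm torsion}$;\\
$Q^m$ & the tuple $(Q_1^m,\dots,Q_r^m)$, for an integer $m$;\\
$P^b$, $a^b$ & the products $\prod P_i^{b_i}$ and $\prod a_i^{b_i}$, for $b\in\Z^r$;\\
$q^bQ$ & the tuple $(q^{b_1}Q_1,\dots,q^{b_r}Q_r)$;\\
$\theta_b$ & the vector field $\sum b_iQ_i\partial_{Q_i}$.
\end{tabular}
\end{center}

\subsection{Shift operators}
The fundamental solution $T=\sum_dT_d(q)Q^d$ is defined by $T_0=1$ and
\[
\chi(T_d\Phi\otimes\Phi')=\Big\langle\Phi,\frac{\Phi'}{1-qL}\Big\rangle_{0,2,d},\qquad d\ne0.
\]
Each $T_d$ is rational in $q$, with poles only at roots of unity. For $b\in\Z_{\ge0}^r$ we have $\prod\cA_i^{b_i}=A_b\,q^{\theta_b}$, where
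\begin{equation}\label{eq:A}
A_b(q,Q)=T(q,Q)^{-1}P^{-b}\,T(q,q^bQ).
\end{equation}
The coefficient of each $Q^d$ in $A_b$ is a polynomial in $q$ \cite[Proposition 2.10]{IMT}. The invariants are integers and the pairing $\chi$ on $K$ is unimodular, so the Taylor coefficients of $T$ at $q=0$ preserve $K$. Hence
\[
A_b\in\End(K)\otimes\Z[q][\![Q]\!].
\]
The matrix $A_b(q,0)=P^{-b}$ is unipotent.

\subsection{The spectrum at a root of unity}
We use the following part of the adelic characterization of quantum $K$-theory.

\begin{theorem}[Givental--Tonita \cite{GT}; see \cite{GX,Tonita} for the form with Adams operations]\label{thm:GT}
Let $\zeta$ be a primitive $m$-th root of unity, and expand in $\epsilon$ with $q=\zeta e^\epsilon$. There are a unit $\nabla\in K\otimes\C[\![\epsilon]\!]$ and a matrix $U\in\End(K)\otimes\C[\![\epsilon,Q]\!]$ such that
\begin{equation}\label{eq:GT}
T(q,Q)=\nabla\,\Psi^m\,T(e^{m^2\epsilon},Q^m)\,(\Psi^m)^{-1}\,U(\epsilon,Q).
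\end{equation}
\end{theorem}

This is the adelic condition at $\zeta$, applied to the columns of $T$. The tangent space to the fake cone that enters this condition is spanned by the expansions of the same columns at $q=1$. We do not need the explicit form of $\nabla$. Setting $Q=0$ gives $U(\epsilon,0)=\nabla^{-1}$, so $U$ is invertible.

\begin{proposition}\label{prop:spectrum}
There is an invertible $V\in\End(K)\otimes\C[\![Q]\!]$ such that, for all $b$,
\[
A_{mb}(\zeta,Q)=V^{-1}A_b(1,Q^m)\,V.
\]
\end{proposition}

\begin{proof}
Substitute \eqref{eq:GT} into \eqref{eq:A}. The class $\nabla$ commutes with $P^{-mb}$, and $(\Psi^m)^{-1}P^{-mb}\Psi^m=P^{-b}$. Since $q^{m^2}=e^{m^2\epsilon}$, we get
\[
A_{mb}(q,Q)=U(\epsilon,Q)^{-1}\,\Psi^mA_b(q^{m^2},Q^m)(\Psi^m)^{-1}\,U(\epsilon,q^{mb}Q).
\]
Every factor is regular at $\epsilon=0$. Take $V=(\Psi^m)^{-1}U(0,Q)$.
\end{proof}

\subsection{A Frobenius identity}\label{subsec:frob}
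Let $R$ be a complete discrete valuation ring of characteristic zero with maximal ideal $pR$. Suppose that the residues of $x_1,\dots,x_s\in R^\times$ form a $p$-basis of $R/p$, and fix $b\in\Z^s$. Then $R$ is $p$-adically formally \'etale over $\Z_p[x^{\pm1}]$. Therefore $R[\![q-1]\!]$ carries
\begin{itemize}
\item a unique Frobenius lift $\varphi$ with $\varphi(x_i)=x_i^p$ and $\varphi(q)=q^p$;
\item a unique automorphism $\sigma\equiv1\bmod(q-1)$ with $\sigma(x_i)=q^{b_i}x_i$ and $\sigma(q)=q$.
\end{itemize}
Uniqueness gives $\sigma\varphi=\varphi\sigma$. If $\zeta$ has order $m=p^k$, we may set $q=\zeta$, and then $\sigma^m=1$.

Let $A$ be an invertible matrix over $R[\![q-1]\!]$, and let $h$ be the characteristic polynomial of $A|_{q=1}$. We assume:
\begin{itemize}
\item[(a)] $h(\lambda)=\prod_j(\lambda-e_j)^{\mu_j}$ with $e_j\in R$ distinct modulo $p$;
\item[(b)] for $\zeta$ of order $m=p^k$, the matrix $A\,\sigma(A)\cdots\sigma^{m-1}(A)|_{q=\zeta}$ has characteristic polynomial $\varphi^k(h)$.
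\end{itemize}
In our applications (b) follows from Proposition \ref{prop:spectrum}.

\begin{lemma}\label{lem:frob}
The generalized eigenspaces of $A|_{q=1}$ lift to a direct sum decomposition stable under $A\sigma$. Let $\alpha$ be the determinant of the matrix of $A\sigma$ on one summand, in any basis, and put
\[
\beta=\frac1p\log\frac{\alpha^p}{\varphi(\alpha)}\in R[\![q-1]\!].
\]
Then $\sum_{l=0}^{m-1}\sigma^l\beta$ vanishes at every root of unity of order $m=p^k>1$.
\end{lemma}

\begin{proof}
We remove the off-diagonal blocks order by order in $q-1$. Each step is an equation $B_jZ-ZB_l=C$, where $B_j$ and $B_l$ are distinct diagonal blocks of $A|_{q=1}$. By (a) it has a unique solution over $R$.

Set $q=\zeta$. Modulo $1-\zeta$, the $j$-th block of the product in (b) is $B_j^m$. Its only eigenvalue there is $e_j^m\equiv\varphi^k(e_j)$. These residues are distinct, so by (b) the block has characteristic polynomial exactly $(\lambda-\varphi^k(e_j))^{\mu_j}$. Writing $N_m\alpha=\prod_{l<m}\sigma^l\alpha$, we obtain
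\[
N_m\alpha|_{q=\zeta}=\varphi^k(e_j)^{\mu_j},\qquad k\ge0.
\]
Now let $k\ge1$. At $q=\zeta^p$ we have $N_m\alpha=(N_{m/p}\alpha)^p=\varphi^{k-1}(e_j)^{p\mu_j}$. Applying $\varphi$ gives $N_m(\varphi\alpha)|_{q=\zeta}=\varphi^k(e_j)^{p\mu_j}$. Thus $N_m(\alpha^p/\varphi\alpha)=1$ at $q=\zeta$. Since $\alpha^p/\varphi\alpha\equiv1\bmod p$, we may take logarithms.
\end{proof}

\section{The Superpotential}

In this section $X$ is an arbitrary smooth projective variety.

\subsection{Dilogarithmic integrality}
Fix $b\in\Z^r_{>0}$, substitute $Q_i=x^{b_i}$, and write $A(q,x)$ for the resulting matrix $A_b$. The shift $q^{\theta_b}$ becomes $x\mapsto qx$. After replacing $b$ by a multiple, all eigenvalues of $A(1,x)$ lie in $1+x\Qb[\![x]\!]$, by Puiseux's theorem. For such an eigenvalue $e(x)$, the superpotential is
\[
u=\int\log e(x)\,\frac{dx}{x}=\sum_{n\ge1}c_nx^n.
\]
We put $c_{n/p}=0$ when $p\nmid n$.

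\begin{theorem}\label{thm:dilog}
The $c_n$ lie in a number field. There is an integer $\Delta\geq 1$ such that every prime $\fp$ of this field over a prime $p\nmid\Delta$ is unramified and satisfies
\begin{equation}\label{eq:two}
c_n-\frac{\varphi(c_{n/p})}{p^2}\in\cO_\fp\qquad\text{for all }n.
\end{equation}
\end{theorem}

\begin{proof}
The union of the rings $\cO[1/\Delta](\!(x)\!)$, over all rings of integers $\cO$ and all $\Delta$, is a field. It is algebraically closed in $\Qb(\!(x)\!)$, by Eisenstein's argument. Indeed, after subtracting a truncation and dividing by a power of $x$, a simple root of a polynomial over this field satisfies an equation $y=xg(x,y)$ with $g\in\cO[1/\Delta][\![x]\!][y]$.

We may therefore assume that all eigenvalues lie in $\cO[1/\Delta][\![x]\!]$ and that their nonzero differences are units of $\cO[1/\Delta](\!(x)\!)$. We also let the discriminant of $\cO$ and the multiplicity $\mu$ of $e$ divide $\Delta$.

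Apply Lemma \ref{lem:frob} to the $p$-adic completion $R$ of $\cO_\fp(\!(x)\!)$ and the summand belonging to $e$. Let $\beta_n(q)\in\cO_\fp[\![q-1]\!]$ be the coefficient of $x^n$ in $\beta$, and let $p^k$ be the exact power of $p$ dividing $n$. The lemma says that $\beta_n(\zeta)=0$ whenever $\zeta^{p^k}=1$ and $\zeta\ne1$. By Weierstrass division, $\beta_n$ is divisible by $(q^{p^k}-1)/(q-1)$. Hence $\beta_n(1)\in n\cO_\fp$. On the other hand $\alpha|_{q=1}=e^\mu$, so
\[
\beta_n(1)=\mu n\Big(c_n-\frac{\varphi(c_{n/p})}{p^2}\Big).\qedhere
\]
\end{proof}

The series $\Li_2(x^n)$ satisfy \eqref{eq:two}, and the lowest coefficient of any series satisfying \eqref{eq:two} is integral at $\fp$. If the $c_n$ are rational, successive subtraction therefore gives $u=\sum\nu_n\Li_2(x^n)$ with $\nu_n\in\Z[1/\Delta]$.

\subsection{Divisibility of the symbol}
Let $F_0$ be the fraction field of $\Z[\![Q]\!]$. If $X$ has finite shift operators, take $F_0=\Q(Q)$ instead. Let $a$ be a joint eigenvalue of the $A_i(1,Q)$ with algebraic multiplicity $\mu$, and put $F=F_0(a_1,\dots,a_r)$.

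\begin{theorem}\label{thm:K2}
The symbol $\xi=\sum_i\{Q_i,a_i\}$ lies in $pK_2(F)$ for every prime $p\nmid\mu$.
\end{theorem}

\begin{proof}
Let $\zeta$ have order $p$ and put $L=F_0(\zeta)$. The endomorphism $Q\mapsto Q^p$ of $L$, fixing $\zeta$, has degree $p^r$. Let $M$ be $K\otimes L$, regarded as an $L$-vector space through this endomorphism. Write $Z_i$ for the original multiplication by $Q_i$ on $M$. At $q=\zeta$ the operators $Z_i$ and $\cA_i$ are $L$-linear, and
\[
\cA_iZ_j=\zeta^{\delta_{ij}}Z_j\cA_i,\qquad Z_i^p=Q_i.
\]
The $\cA_i^p$ commute with all these operators. By Proposition \ref{prop:spectrum}, the tuple $(\cA_i^p)$ on $M$ is isomorphic to the direct sum of $p^r$ copies of $(A_i(1,Q))$. Here we use that simultaneous conjugacy of matrices descends along field extensions.

Regard $M$ as a module over the polynomial ring in the $\cA_i^p$. Localize at the maximal ideal $\mathfrak m$ defined by $a$, whose residue field is $F(\zeta)$. The module $M_{\mathfrak m}$ has length $p^r\mu$. So its $\mathfrak m$-adic associated graded module has dimension $p^r\mu$ over $F(\zeta)$. It is a module over the tensor product of symbol algebras
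\[
D=\bigotimes_{i=1}^r(Q_i,a_i)_\zeta,
\]
which is central simple of degree $p^r$. Every $D$-module has dimension divisible by $p^r\operatorname{ind}(D)$, so $\operatorname{ind}(D)$ divides $\mu$. The index is a power of $p$, so $D$ is split.

By the Merkurjev--Suslin theorem \cite{MS}, the map from $K_2(F(\zeta))/p$ to the Brauer group is injective. Thus $\xi\in pK_2(F(\zeta))$. The degree $[F(\zeta):F]$ is prime to $p$, and applying the transfer finishes the proof.
\end{proof}

\section{Examples}

\subsection{The projective line}
In the basis $1,\,1-P^{-1}$ we have $A=\left(\begin{smallmatrix}1&-Q\\-1&1\end{smallmatrix}\right)$ \cite[\S4.1]{IMT}. At $q=-1$,
\[
A(Q)A(-Q)=\begin{pmatrix}1+Q&0\\-2&1-Q\end{pmatrix}.
\]
The eigenvalues $1\pm Q$ are those of $A(Q^2)$, in accordance with Proposition \ref{prop:spectrum}. Along $Q=x^2$ the superpotentials are $-2\Li_2(\pm x)$.

\subsection{The flag manifold $\Fl_3$}
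The difference equations in \cite[\S4.4]{IMT} give $(1-a_i)^3=Q_i(1-a_1a_2)$. Hence
\[
\xi=3\{1-a_1,a_1\}+3\{1-a_2,a_2\}-\{1-a_1a_2,a_1a_2\}=0.
\]
The three Steinberg relations correspond to the three dilogarithms in
\[
\cW=3\Li_2(y_1)+3\Li_2(y_2)-\Li_2(y_1y_2)+\log Q_1\log y_1+\log Q_2\log y_2.
\]
Along $Q_1=Q_2=x^2$, one branch with $a_1=a_2$ has
\[
u=-4\sqrt2\,x-x^2-\tfrac{11}{36}\sqrt2\,x^3+\cdots.
\]
At $p=3$ we have $\varphi(\sqrt2)=-\sqrt2$, and $c_3-\varphi(c_1)/9=-\frac34\sqrt2$ is $3$-integral.

\section{Landau--Ginzburg Models}

\subsection{From the symbol to a potential}
We call a finitely generated field of characteristic zero \emph{unirational} if it embeds in $k(y_1,\dots,y_s)$ for a number field $k$.

\begin{lemma}\label{lem:torsion}
Let $F$ be unirational. If $\xi\in K_2(F)$ is divisible by almost all primes, then $\xi$ is torsion.
\end{lemma}

\begin{proof}
The kernel of the map on $K_2$ induced by a field extension is torsion, so we may take $F=k(y_1,\dots,y_s)$. For $s=0$ the whole group is torsion \cite{Garland}. For $F=F'(y)$ we use Milnor's split exact sequence \cite{Milnor}
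\[
0\to K_2(F')\to K_2(F)\to\bigoplus_v\kappa(v)^\times\to0.
\]
Each field $\kappa(v)$ is finitely generated, so $\kappa(v)^\times$ is free abelian modulo torsion. The residues of $\xi$ are therefore torsion, and a nonzero multiple of $\xi$ lies in $K_2(F')$. By the splitting, this multiple is divisible there by almost all primes. The lemma follows by induction.
\end{proof}

\begin{proposition}\label{prop:model}
Let $E$ be a finite extension of $\Qb(Q)$, and let $a_1,\dots,a_r\in E^\times$. If $\sum\{Q_i,a_i\}$ is torsion in $K_2(E)$, then there are a dilogarithmic model and an isomorphism $\Jac(Y,\cW)\cong E$ sending $\exp(Q_i\partial_{Q_i}\cW)$ to $a_i$.
\end{proposition}

\begin{proof}
\emph{Step 1: a potential with the right critical point.}
By Suslin's theorem \cite{Suslin}, a torsion element of $K_2(E)$ has the form $\{\zeta,f\}$ with $\zeta$ a root of unity. By Matsumoto's presentation of $K_2$, there is then a finitely generated subgroup $\Gamma$ of $E^\times/{\rm torsion}$ and an identity
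\begin{equation}\label{eq:wedge}
\sum_jx_j\wedge(1-x_j)^{-n_j}+\sum_iQ_i\wedge a_i^{-1}=0\quad\text{in }\textstyle\bigwedge^2\Gamma.
\end{equation}
Write its terms as $f_\nu\wedge g_\nu$, where $\nu$ runs over both kinds of indices. Let $\bar y_1,\dots,\bar y_s\in E^\times$ represent a basis of $\Gamma$. Write $f_\nu=\zeta_\nu\bar y^{m_\nu}$ and $g_\nu=\zeta'_\nu\bar y^{m'_\nu}$, with roots of unity $\zeta_\nu,\zeta'_\nu$. Identity \eqref{eq:wedge} says that the integer matrix $\kappa_{kl}=\sum_\nu m_{\nu k}m'_{\nu l}$ is symmetric. By the definition of $\kappa$, there are roots of unity $\eta_k$ with
\[
\eta_k\prod_\nu g_\nu^{m_{\nu k}}=\prod_l\bar y_l^{\,\kappa_{kl}}.
\]
Consider the dilogarithmic potential
\begin{align*}
\cW_0={}&\sum_jn_j\Li_2(\zeta_jy^{m_j})-\frac12\sum_{k,l}\kappa_{kl}\log y_k\log y_l\\
&+\sum_k\log\eta_k\log y_k+\sum_i\log w_i\,\log\frac{Q_i}{\zeta_iy^{m_i}}.
\end{align*}
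At $(y,w)=(\bar y,a)$ its exponentiated derivatives in $y$ and $w$ equal $1$, and $\exp(Q_i\partial_{Q_i}\cW_0)=a_i$. After enlarging $\Gamma$, we may assume that the $\bar y_k$ generate $E$ over $\Qb(Q)$. This critical point may be degenerate or non-isolated, which the next two steps correct.

\emph{Step 2: equations for the point.}
The coordinates of $(\bar y,a)$ lie in a field $\Q(Q)(\vartheta)\subset E$ with $\vartheta\ne0$ of finite degree $\delta$. Each coordinate, and also $\vartheta^\delta$, is a quotient $h(Q,\vartheta)/c(Q)$ of integer polynomials with $\deg_\vartheta h<\delta$. Write every $h$ and $c$ as a sum of signed monomials $\tau_1+\tau_2+\cdots$ without cancellation. All partial sums are then nonzero in $E$.

Introduce a variable for $\vartheta$ and a variable $s_l$ for each partial sum. Impose the equations
\[
s_1/\tau_1=1,\qquad s_l/s_{l-1}=1+\tau_l/s_{l-1},
\]
together with the monomial equations expressing each coordinate, and $\vartheta^\delta$, as $h/c$. There are as many equations as variables. Each has the form $z_\rho=1-z'_\rho$, where $z_\rho$ is a signed Laurent monomial and $z'_\rho$ is a signed Laurent monomial or zero.

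At our point, the Jacobian matrix $C$ of the functions $\log((1-z'_\rho)/z_\rho)$ is invertible. Indeed, all variables except $\vartheta$ are eliminated one at a time, and what remains is the minimal equation of $\vartheta$, which is separable.

\emph{Step 3: multipliers.}
With one further variable $v_\rho$ for each equation, put
\[
\cW_1=\sum_\rho\big(\Li_2(z'_\rho)-\Li_2(v_\rho z'_\rho)-\log v_\rho\log z_\rho\big),\qquad\cW=\cW_0+N\cW_1.
\]
The function $\cW_1$ vanishes identically on $v=1$, and $\exp(v_\rho\partial_{v_\rho}\cW_1)=(1-v_\rho z'_\rho)/z_\rho$. So our point, extended by $v=1$, is critical for $\cW$, and we still have $\exp(Q_i\partial_{Q_i}\cW)=a_i$. The logarithmic Hessian at this point has the form
\[
N\begin{pmatrix}H_0/N&C^{t}\\C&H_1\end{pmatrix}
\]
with $H_0$ and $H_1$ independent of $N$. The determinant of the block matrix is a polynomial in $1/N$ with constant term $\pm\det(C)^2$. It is therefore nonzero for a suitable integer $N$.

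For this $N$, the point is a reduced isolated point of the critical scheme, with residue field $E$. Take for $Y$ an affine neighbourhood containing no other critical point.
\end{proof}

Theorem \ref{thm:K2}, Lemma \ref{lem:torsion} and Proposition \ref{prop:model} together prove Theorem \ref{thm:B}(1).

\subsection{Algebraicity of the asymptotic solutions}
We use the solvable case of the Grothendieck--Katz conjecture, proved by Andr\'e \cite{Andre} and Bost \cite{Bost}. It concerns a flat connection on a smooth variety over a number field. If its differential Galois group is solvable and its $p$-curvatures vanish for almost all $p$, then its solutions are algebraic.

\begin{theorem}\label{thm:WKB}
Suppose that $X$ has finite shift operators and that $a$ has multiplicity one. Then $\cA_if=f$ has a formal solution $f=e^{-u/\hbar}\sum_{k\ge0}v_k\hbar^k$ with $v_0\ne0$ and all $v_k$ algebraic over $\Q(Q)$.
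\end{theorem}

\begin{proof}
Call $b\in\Z^r_{>0}$ \emph{separating} if distinct joint eigenvalues give distinct values of $a^b$. All eigenvalues specialize to $1$ at $Q=0$, so no ratio of two of them is a nontrivial root of unity. Hence the non-separating $b$ lie in finitely many hyperplanes.

Put $\sigma_b=e^{\hbar\theta_b}$. For a separating $b$, the eigenline of $a$ lifts uniquely to a line over $F[\![\hbar]\!]$ stable under $A_b\sigma_b$, as in the first step of Lemma \ref{lem:frob}. By uniqueness, this line is stable under all $\cA_i$. Let $v$ be the generator with one chosen coordinate equal to $1$. For all $b$, define $\alpha_b$ and $\lambda_{b,k}\in F$ by
\[
A_b\sigma_bv=\alpha_bv,\qquad\log(\alpha_b/a^b)=\sum_{k\ge1}\lambda_{b,k}\hbar^k.
\]
The series
\[
\rho_b=\log\alpha_b-\frac{\sigma_bu-u}{\hbar}
=\sum_{k\ge1}\Big(\lambda_{b,k}-\frac{\theta_b^k\log a^b}{(k+1)!}\Big)\hbar^k
\]
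satisfy $\rho_{b+b'}=\rho_b+\sigma_b\rho_{b'}$. (The first-order part of the cocycle identity for $\alpha_b$ shows that the form defining $u$ is closed.) Write $\theta_i,\sigma_i,\rho_i$ for the objects attached to the basis vectors. The cocycle identity shows that
\[
\omega=\sum_i\Big(\frac{\theta_i}{\sigma_i-1}\rho_i\Big)\,d\log Q_i=\sum_{k\ge0}\omega_k\hbar^k
\]
is closed. The $\omega_k$ have coefficients in $F$. If $S=\sum S_k\hbar^k$ is a local primitive, then $\rho_b=(\sigma_b-1)S$ for all $b$. So $f=e^{-u/\hbar-S}v$ is a solution.

It remains to show that $e^{S_0}$ and the $S_k$ with $k\ge1$ can be chosen algebraic. From $\theta_bS=\frac{\theta_b}{\sigma_b-1}\rho_b$ we get
\begin{equation}\label{eq:omega}
\omega_0(\theta_b)=\lambda_{b,1}-\tfrac12\theta_b\log a^b,\qquad
\omega_k(\theta_b)\in\lambda_{b,k+1}+\theta_bF\quad(k\ge1).
\end{equation}

Fix a separating $b$ and a large prime $p$. Let $R$ be the completed valuation ring of the splitting field of the $A_i(1,Q)$ at any place over the $p$-adic Gauss valuation of $\Q(Q)$. For large $p$, the hypotheses of \S\ref{subsec:frob} hold with $x_i=Q_i$ and $A=A_b$. The vector $v|_{\hbar=0}$ is integral, so by uniqueness $v$ is a basis of the corresponding summand in Lemma \ref{lem:frob}. We may thus take $\alpha=\alpha_b$.

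We have $R=\bigoplus_{0\le d_i<p}Q^d\varphi(R)$. Let $\pi$ be the projection onto the summands with $p\mid\langle b,d\rangle$. At a primitive $p$-th root of unity, $\sigma_b$ fixes $\varphi(R)$, so $\sum_{l<p}\sigma_b^l=p\pi$. By Lemma \ref{lem:frob}, $\pi(\beta)$ is divisible by $1+q+\dots+q^{p-1}$. It therefore vanishes modulo $(p,(q-1)^{p-1})$.

Modulo $(q-1)^{p-1}$ we may use $\hbar$ as a coordinate, with $\varphi(\hbar)=p\hbar$. For $1\le k\le p-2$, the coefficient of $\hbar^k$ in $\beta$ is $\lambda_{b,k}-p^{k-1}\varphi(\lambda_{b,k})$. Also $\pi\equiv1-\theta_b^{p-1}\bmod p$. Hence, modulo $p$,
\begin{equation}\label{eq:cartier}
(1-\theta_b^{p-1})\lambda_{b,1}\equiv\lambda_{b,1}^p,\qquad
(1-\theta_b^{p-1})\lambda_{b,k}\equiv0\quad(2\le k\le p-2).
\end{equation}

Now $\theta_b^p\equiv\theta_b$. The $p$-curvature of $d+\omega_0$ along $\theta_b$ is therefore $w^p+\theta_b^{p-1}w-w$, with $w=\omega_0(\theta_b)$. This expression is $\F_p$-linear in $w$ and vanishes on logarithmic derivatives. For $k\ge1$, the $p$-curvature of $d+\left(\begin{smallmatrix}0&\omega_k\\0&0\end{smallmatrix}\right)$ has the single entry $(\theta_b^{p-1}-1)\,\omega_k(\theta_b)$. The operator $\theta_b^{p-1}-1$ kills the image of $\theta_b$.

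By \eqref{eq:omega} and \eqref{eq:cartier}, for each fixed $k$ these $p$-curvatures vanish for almost all $p$. We can choose $r$ linearly independent separating vectors $b$, so they vanish in all directions. Both connections have abelian differential Galois group, and the theorem of Andr\'e and Bost applies.
\end{proof}

The \emph{$q$-oscillatory integral} of the potential \eqref{eq:W} is
\[
\int\exp\Big(-\frac1\hbar\Big(\cW-\sum_jn_j\Li_2(z_j)\Big)\Big)\prod_j(z_j;q)_\infty^{-n_j}\prod_k\frac{dy_k}{y_k}.
\]
We use only its formal expansion at a non-degenerate critical point, for a suitable branch of $\cW$. With $B_k$ the Bernoulli numbers, we have
\[
\log(z;q)_\infty\sim\sum_{k\ge0}\frac{B_k}{k!}\Li_{2-k}(z)\,\hbar^{k-1}.
\]
So the integrand is $e^{-\cW/\hbar}$ times a series with algebraic coefficients. At the critical point of Proposition \ref{prop:model}, the critical value is $u$ up to a constant. After removing a factor independent of $Q$, the stationary phase expansion is therefore
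\begin{equation}\label{eq:I}
I=e^{-u/\hbar}(I_0+I_1\hbar+\cdots),\qquad I_0\ne0,
\end{equation}
with all $I_k$ algebraic in $Q$.

\subsection{Applications: flag varieties}\label{subsec:flag}
Let $QK(G/P)$ denote the small quantum $K$-ring over $\Q[Q]$. We need the following facts, stated non-equivariantly.
\begin{itemize}
\item[(i)] The product is polynomial in $Q$, and $A_i(1,Q)$ is multiplication by $P_i^{-1}$ \cite{ACT}. The variety $G/B$ has finite shift operators (\cite{Kato1}; see also \cite{ACT} and Iritani's appendix to it).
\item[(ii)] The ring $QK(G/B)[Q^{-1}]$ is a localization of the $K$-homology of the affine Grassmannian \cite{Kato1}. Over $\Q$ the latter is a polynomial ring, being isomorphic to the homology of a based loop group.
\item[(iii)] There is a surjection of rings $QK(G/B)\to QK(G/P)$ compatible with Schubert classes \cite{Kato2}. It sends $Q_i$ to $1$ for the simple roots of the Levi subgroup. For the other simple roots it preserves $Q_i$ and $P_i^{-1}$.
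\end{itemize}

\begin{proof}[{\bf Proof of Theorem \ref{thm:C}}]
By (ii), $QK(G/B)[Q^{-1}]$ is a regular domain. Its fraction field $F=QK(G/B)\otimes\Q(Q)$ is purely transcendental over $\Q$. Since line bundles generate $K(G/B)$, the classes $a_i=P_i^{-1}$ generate $F$ over $\Q(Q)$. So all joint eigenvalues are conjugate and have multiplicity one. By Theorem \ref{thm:K2} and Lemma \ref{lem:torsion}, the symbol $\xi\in K_2(F)$ is torsion.

(1) Let $F'$ be a residue field of $QK(G/P)\otimes\Q(Q)$. By (iii), it is the residue field of a regular local ring with fraction field $F$. A regular system of parameters gives a chain of discrete valuations, and hence a homomorphism $s\colon F^\times\to F'^\times$ that extends reduction on units. This induces a map $\{f,g\}\mapsto\{s(f),s(g)\}$ on $K_2$ \cite{Milnor}.

For a simple root of the Levi subgroup we have $s(Q_i)=1$, so the corresponding term of $\xi$ maps to zero. For the other roots, $Q_i$ and $a_i$ are units of the local ring and map to their counterparts for $G/P$. The symbol of $G/P$ is therefore torsion in $K_2(F')$. Apply Proposition \ref{prop:model} to each field factor of $F'\otimes\Qb$, and take the disjoint union.

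(2) For $G/B$ the ring $E=F\otimes\Qb$ is a field, so $E=\Jac(Y,\cW)$ for one model. By the recursion in the proof of \cite[Theorem 3.1]{IMT}, the big product is defined over $\Q(Q)[\![t]\!]$. The big ring over $\Qb(Q)[\![t]\!]$ is \'etale, hence isomorphic to $E[\![t]\!]$. By flatness of the quantum connection, the basis classes $\Phi_\alpha$ map to $\partial g/\partial t^\alpha$ for some $g\in E[\![t]\!]$ with $g(0)=0$.

For $\psi\in\cO(Y)[\![t]\!]$ with $\psi(0)=0$, the non-degenerate critical point deforms uniquely to a critical point of $\cW-\psi$. So the Jacobian ring of $\cW-\psi$ is $E[\![t]\!]$. The critical value has the form $u-g_\psi$ with $g_\psi\in E[\![t]\!]$. The part of $g_\psi$ of degree $n$ in $t$ is the restriction of the degree $n$ part of $\psi$, plus terms depending only on lower parts. Since $\cO(Y)\to E$ is surjective, we can solve $g_\psi=g$ degree by degree. The class of $\partial\psi/\partial t^\alpha$ then corresponds to $\Phi_\alpha$.

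(3) Theorem \ref{thm:WKB} gives one solution for each joint eigenvalue, and their leading vectors form a basis. Dividing each by the corresponding series \eqref{eq:I} gives $v$.
\end{proof}

\begin{remark}
Unirationality enters only through Lemma \ref{lem:torsion}. We expect that lemma to hold for all finitely generated fields, in line with the finite generation conjectures of algebraic $K$-theory. Theorem \ref{thm:B}(1) would then hold for every $X$ with finite shift operators.
\end{remark}

\section{Fano Manifolds of Large Index}\label{sec:index}

Let $X$ be as in Theorem \ref{thm:D} and put $\iota=n+1-k$, so that $2\iota>n+1$. No finiteness of the shift operators is assumed.

\subsection{The quantum differential equation}
By the grading and the hypothesis on Betti numbers,
\[
H\star H^j=H^{j+1}+\gamma_jQH^{j+1-\iota},\qquad\gamma_j\in\Q,
\]
where $\gamma_j=0$ for $j<\iota-1$. Let $D=Q\partial_Q+H\star$. Then $D^j1=H^j$ for $j\le k$. The relation $H^{n+1}=0$ becomes $(D^{n+1}-Qf(D))1=0$, where
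\[
f(x)=\sum_{j=\iota-1}^n\gamma_j(x+1)^{n-j}x^{j+1-\iota}
\]
has degree at most $k$. Consequently
\begin{equation}\label{eq:Jd}
J_d=\frac{\prod_{l=0}^{d-1}f(H+l)}{\prod_{l=1}^d(H+l)^{n+1}}=:\sum_{j=0}^nJ_{d,j}H^j.
\end{equation}
Self-adjointness of $H\star$ gives $f(-1-x)=(-1)^kf(x)$.

We also have $f(0)>0$. By Mori's theorem, a general point lies on a rational curve of anticanonical degree at most $n+1$, and such a curve has $H$-degree one. The pointed curves of degree one through a general point form a smooth projective scheme of dimension $\iota-2$. The cotangent line $L$ is ample on it, because the tangent map is finite \cite{Kebekus}. The number $f(0)=J_{1,0}$ is the degree of $L$.

\subsection{A congruence}

\begin{proposition}\label{prop:cong}
For all large primes $p$ and all $j$, we have $(p!)^\iota p^jJ_{p,j}\equiv J_{1,j}\bmod p$.
\end{proposition}

\begin{proof}
Put
\[
g(q)=\int_X\ch_j(T_p(q)1)\,H^{n-j}\Big/\int_XH^n.
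\]
For large $p$, the Taylor coefficients of $g$ are $p$-integral. By \eqref{eq:GT}, its poles are roots of unity of order at most $p$. The confluence theorem of Milanov and Roquefeuil \cite{MR}, which holds whenever $-K_X$ is nef, states that
\[
\lim_{q\to1}(1-q)^{\iota p+j}g(q)=J_{p,j}.
\]

Stable maps of degree one have no automorphisms, and evaluation on the two-pointed moduli space has virtual relative dimension $\iota-1$. So by the virtual Riemann--Roch theorem, for every class $\Phi$,
\[
\lim_{q\to1}(1-q)^{\iota+j}\ch_j(T_1(q)\Phi)=\operatorname{rank}(\Phi)\,J_{1,j}H^j.
\]
Near a primitive $p$-th root of unity $\zeta$, formula \eqref{eq:GT} gives
\[
T_p(q)=\nabla\,\Psi^p\,T_1(e^{p^2\epsilon})\,(\Psi^p)^{-1}\nabla^{-1}+\text{regular terms}.
\]
The parts of $\nabla^{\pm1}$ of positive degree do not affect the leading pole, and $\Psi^p$ multiplies $\ch_j$ by $p^j$. The leading term of $g$ is thus $p^j(-p^2\epsilon)^{-\iota-j}J_{1,j}$.

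It follows that
\[
N(q)=(1-q^p)^{\iota+j}\prod_{l=1}^{p-1}(1-q^l)^\iota\cdot g(q)
\]
satisfies $N(1)=(p!)^\iota p^jJ_{p,j}$ and $N(\zeta)=J_{1,j}$. Moreover, $N$ is a $p$-integral polynomial divided by a product of cyclotomic polynomials of orders strictly between $1$ and $p$. This denominator is a $p$-adic unit at $q=1$. Therefore $N(1)\equiv N(\zeta)$ modulo $1-\zeta$. Both values are rational, so they are congruent modulo $p$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:D}}]
We have $p!/\prod_{l=1}^p(pH+l)\equiv(H+1)^{-1}\bmod p$. By \eqref{eq:Jd}, Proposition \ref{prop:cong} therefore reads
\begin{equation}\label{eq:f}
(p!)^{-k}\prod_{l=0}^{p-1}f(pH+l)\equiv f(H)\mod(p,H^{n+1}).
\end{equation}
Factor $f=c_0\prod(x+\alpha_i)$, and let $\fp$ be a prime of the splitting field over a large $p$.

If $\alpha_i\bmod\fp$ does not lie in $\F_p$, then $\prod_l(pH+l+\alpha_i)$ is congruent to a nonzero constant. Otherwise, there is a unique $0\le l_i<p$ such that $\alpha_i'=(\alpha_i+l_i)/p$ is integral at $\fp$. The product is then $p(H+\alpha_i')$ times a factor congruent to $-1$.

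Suppose that the second case occurs $s$ times. Up to a factor congruent to a nonzero constant, the left side of \eqref{eq:f} is $p^{s-k}\prod(H+\alpha_i')$. Since $s\le k\le n$ and $f\not\equiv0$, we must have $s=k$. Moreover, the multisets $\{\alpha_i'\}$ and $\{\alpha_i\}$ agree modulo $\fp$.

Thus $f$ has degree $k$ and splits modulo almost every prime. By Chebotarev's theorem the $\alpha_i$ are rational. For large $p$, the $\alpha_i'$ are rational numbers in $[0,1]$ with bounded denominators, so the two multisets are equal. As $f(0)\neq0$ and $f(-1)\ne0$, all $\alpha_i$ lie in $(0,1)$.

Since $p\alpha_i'\equiv\alpha_i\bmod\Z$ for every large $p$, the multiset $\{e^{2\pi\sqrt{-1}\alpha_i}\}$ is Galois invariant. It does not contain $1$. Hence there are positive integers $m_i,w_i$ with
\[
\prod_i\big(\lambda-e^{2\pi\sqrt{-1}\alpha_i}\big)=\prod_{i=1}^e\frac{\lambda^{m_i}-1}{\lambda^{w_i}-1},
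\qquad\text{and so}\qquad
f(x)=c\prod_{i=1}^e\frac{\prod_{l=1}^{m_i}(m_ix+l)}{\prod_{l=1}^{w_i}(w_ix+l)}.
\]
Here $c$ is rational, and positive because $f(0)>0$. Substituting into \eqref{eq:Jd} and adjoining $n+1$ weights equal to $1$ gives the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACT} D.~Anderson, L.~Chen and H.-H.~Tseng, \emph{On the finiteness of quantum $K$-theory of a homogeneous space}, with an appendix by H.~Iritani, Int. Math. Res. Not. (2022), arXiv:1804.04579.

\bibitem{Andre} Y.~Andr\'e, \emph{Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork}, in Geometric Aspects of Dwork Theory, de Gruyter, 2004.

\bibitem{BL} S.~Bai and J.~H.~Lee, \emph{Quantum Adams operations in quasimap $K$-theory}, preprint, 2025.

\bibitem{Bitoun} T.~Bitoun, \emph{On the $p$-supports of a holonomic $\mathcal D$-module}, Invent. Math. 215 (2019).

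\bibitem{Bost} J.-B.~Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001).

\bibitem{DRR} E.~Delaygue, T.~Rivoal and J.~Roques, \emph{On Dwork's $p$-adic formal congruences theorem and hypergeometric mirror maps}, Mem. Amer. Math. Soc. 246 (2017).

\bibitem{Garland} H.~Garland, \emph{A finiteness theorem for $K_2$ of a number field}, Ann. of Math. 94 (1971).

\bibitem{GSWZ} S.~Garoufalidis, P.~Scholze, C.~Wheeler and D.~Zagier, \emph{The Habiro ring of a number field}, arXiv:2412.04241.

\bibitem{Givental} A.~Givental, \emph{On the WDVV equation in quantum $K$-theory}, Michigan Math. J. 48 (2000).

\bibitem{GVI} A.~Givental, \emph{Permutation-equivariant quantum $K$-theory VI. Mirrors}, preprint, 2015.

\bibitem{GX} A.~Givental, \emph{Permutation-equivariant quantum $K$-theory X. Quantum Hirzebruch--Riemann--Roch in genus $0$}, SIGMA 16 (2020).

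\bibitem{GT} A.~Givental and V.~Tonita, \emph{The Hirzebruch--Riemann--Roch theorem in true genus-$0$ quantum $K$-theory}, MSRI Publ. 62 (2014), arXiv:1106.3136.

\bibitem{GY} A.~Givental and X.~Yan, \emph{Quantum $K$-theory of Grassmannians and non-abelian localization}, SIGMA 17 (2021), arXiv:2008.08182.

\bibitem{GS} S.~Gukov and P.~Su{\l}kowski, \emph{A-polynomial, B-model, and quantization}, J. High Energy Phys. (2012).

\bibitem{IMT} H.~Iritani, T.~Milanov and V.~Tonita, \emph{Reconstruction and convergence in quantum $K$-theory via difference equations}, Int. Math. Res. Not. (2015).

\bibitem{Kato1} S.~Kato, \emph{Loop structure on equivariant $K$-theory of semi-infinite flag manifolds}, Ann. of Math. (2025), arXiv:1805.01718.

\bibitem{Kato2} S.~Kato, \emph{On quantum $K$-groups of partial flag manifolds}, arXiv:1906.09343.

\bibitem{Kebekus} S.~Kebekus, \emph{Families of singular rational curves}, J. Algebraic Geom. 11 (2002).

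\bibitem{Kontsevich} M.~Kontsevich, \emph{Holonomic $\mathcal D$-modules and positive characteristic}, Jpn. J. Math. 4 (2009).

\bibitem{KS} P.~Koroteev and A.~Smirnov, \emph{On the quantum $K$-theory of quiver varieties at roots of unity}, preprint, 2024.

\bibitem{Lee} Y.-P.~Lee, \emph{Quantum $K$-theory I: Foundations}, Duke Math. J. 121 (2004).

\bibitem{MS} A.~Merkurjev and A.~Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR 46 (1982).

\bibitem{MR} T.~Milanov and A.~Roquefeuil, \emph{Confluence in quantum $K$-theory of weak Fano manifolds and $q$-oscillatory integrals for toric manifolds}, Adv. Math. 409 (2022).

\bibitem{Milnor} J.~Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. 9 (1970).

\bibitem{NZ} W.~Neumann and D.~Zagier, \emph{Volumes of hyperbolic three-manifolds}, Topology 24 (1985).

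\bibitem{Rietsch} K.~Rietsch, \emph{A mirror symmetric construction of $qH^*_T(G/P)_{(q)}$}, Adv. Math. 217 (2008).

\bibitem{SVW} A.~Schwarz, V.~Vologodsky and J.~Walcher, \emph{Framing the di-logarithm (over $\Z$)}, in String-Math 2012, Amer. Math. Soc., 2015.

\bibitem{Suslin} A.~Suslin, \emph{Torsion in $K_2$ of fields}, $K$-Theory 1 (1987).

\bibitem{Tonita} V.~Tonita, \emph{Twisted $K$-theoretic Gromov--Witten invariants}, Math. Ann. 372 (2018).

\end{thebibliography}
\end{document}
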